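\documentclass{article}

\usepackage{cite}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=3cm, right=3cm, top=1.0in, bottom=1.0in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\keywords}[1]{\par\quad\textbf{Keywords:} #1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal{L}}

\title{Liouville Theorems for the $k$-Hessian Equation\\ without Convexity or Growth Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Convex entire solutions of $\sigma_k(D^2u)=1$ were recently shown to be quadratic. For $3\le k\le n-1$ we prove Liouville theorems which allow negative eigenvalues and assume no growth of $u$. Every $j$-convex entire solution with $2j\ge n+k$ is quadratic. For $k=n-1$, so is every admissible entire solution whose Hessian determinant is bounded below. This removes the growth condition from the theorem of Li--Ren--Wang for $k=n-2$ and from that of Chu--Dinew for $k=n-1$. The proofs use an inverse-convexity inequality for shifted Hessians, obtained from G{\aa}rding's quotient concavity, and a Lewy-type inequality for indefinite inverse Hessians.
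\end{abstract}

\keywords{Hessian equations, Liouville theorem, inverse convexity, hyperbolic polynomials, Legendre transform}

\section{Introduction}

The theorem of J\"orgens, Calabi and Pogorelov states that a convex solution of $\det D^2u=1$ on all of $\R^n$ is a quadratic polynomial. Its natural extension concerns the equation
\begin{equation}\label{eq:main}
\sigma_k(D^2u)=1,\qquad D^2u\in\Gamma_k\qquad\text{in }\R^n,
\end{equation}
where $\Gamma_k$ is the G{\aa}rding cone. For $k<n$ solutions need not be convex, and Warren \cite{warren} found non-polynomial ones when $2k\le n+1$. Chang and Yuan \cite{cy} proved rigidity for almost convex solutions when $k=2$. They conjectured that a lower bound on $D^2u$ suffices for every $k$, with no assumption on the growth of $u$. Shankar and Yuan \cite{sy} confirmed this for $k=2$.

For $3\le k\le n-1$, most results assume the growth condition
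\begin{equation}\label{eq:growth}
u(x)\ge c|x|^2-C,\qquad c>0.
\end{equation}
Under \eqref{eq:growth}, rigidity was proved by Bao--Chen--Guan--Ji \cite{bcgj} for strictly convex solutions, by Li--Ren--Wang \cite{lrw} for $(k+1)$-convex solutions, by Chu--Dinew \cite{cd} when $\sigma_{k+1}(D^2u)$ is bounded below, and by Zhang \cite{zhang} for semiconvex solutions. It is now known that \eqref{eq:growth} alone suffices; see Hu--Jiao \cite{hj} and also Wang \cite{wang}. Without \eqref{eq:growth}, the best result is due to Zhou and Zhu \cite{zz}, who proved that convex solutions are quadratic. See also \cite{chs} for convex solutions of the complex Monge--Amp\`ere equation, and \cite{qyzz} for semiconvex solutions of $\sigma_k/\sigma_l=1$ with $k-l\le2$.

This paper concerns the problem of removing \eqref{eq:growth} when $u$ is not convex. Our first theorem holds for every $k$.

\begin{theorem}\label{thm:A}
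Let $3\le k\le n-1$ and let $u\in C^2(\R^n)$ solve \eqref{eq:main}. Assume that
\begin{equation}\label{eq:hypA}
D^2u+\lambda_{\min}(D^2u)\,I\in\overline{\Gamma}_k\qquad\text{in }\R^n.
\end{equation}
Then $u$ is a quadratic polynomial.
\end{theorem}

Condition \eqref{eq:hypA} is automatic wherever $D^2u\ge0$. It also holds on half of the G{\aa}rding cones between $\Gamma_k$ and $\Gamma_n$. Recall that $u$ is called $j$-convex if $D^2u\in\overline{\Gamma}_j$.

\begin{corollary}\label{cor:A}
Let $3\le k<j\le n$ and $2j\ge n+k$. Then every $j$-convex solution $u\in C^2(\R^n)$ of \eqref{eq:main} is a quadratic polynomial.
\end{corollary}

The method comes from the work of Chen--Li--Ma \cite{clm} and Li--Ma--Salani \cite{lms} on Hessian eigenfunctions. They use the concavity of the quotient of a hyperbolic polynomial by its derivative to verify the inverse-convexity condition of Alvarez--Lasry--Lions \cite{all} and Bian--Guan \cite{bg}. We apply the same quotient outside the positive cone. It shows that
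\[
A\longmapsto\log\sigma_k(A^{-1}-\tau I),\qquad \tau>0,
\]
has nonnegative second derivative at every $A>0$ with $A^{-1}-2\tau I\in\overline{\Gamma}_k$. For a nonconvex solution this produces a bounded subsolution of the linearized equation, supported where $D^2u$ is bounded. We show that such a subsolution can exist only if $u$ is quadratic. Convex solutions are covered by \cite{zz}.

For $k=n-1$, Corollary \ref{cor:A} says nothing new. Our second theorem treats this case.

\begin{theorem}\label{thm:B}
For every $n\ge4$ there is $\beta=\beta(n)>0$ with the following property. Let $u\in C^2(\R^n)$ solve \eqref{eq:main} with $k=n-1$, and assume that
\begin{equation}\label{eq:hypB}
\det D^2u\ge-K(\Delta u)^{\beta}\qquad\text{in }\R^n
\end{equation}
for some $K>0$. Then $u$ is a quadratic polynomial. In particular, this holds if $\det D^2u$ is bounded below.
\end{theorem}

The constant $K$ is arbitrary, so every quadratic solution satisfies \eqref{eq:hypB}. In the proof we invert the Hessian on the set where it is indefinite. There $-\log|\det|$ is no longer convex, but its second derivatives are still controlled after summation over a symmetric $3$-tensor. The outcome is that $\det D^2u$ is a supersolution of the linearized equation wherever it is negative. This is a nonlinear counterpart of the inequalities of Lewy \cite{lewy} and Gleason--Wolff \cite{gw} for Hessians of harmonic functions.

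Thus \eqref{eq:growth} can be dropped from the theorem of Li--Ren--Wang when $k=n-2$, and from that of Chu--Dinew when $k=n-1$. Together with \cite{sy,zz}, this covers all $2\le k\le n-1$ in dimensions $n\le5$ and $n\le4$, respectively. We do not prove the full conjecture of Chang and Yuan. Both \eqref{eq:hypA} and \eqref{eq:hypB} are stronger than semiconvexity, since they force the negative eigenvalues to be small where the Hessian is large.

\medskip
\textbf{Notations.}
\begin{itemize}
\item $S^n$ is the space of real symmetric $n\times n$ matrices, and $|M|$ is the operator norm.
\item The eigenvalues of $M\in S^n$ are $\lambda_1\ge\dots\ge\lambda_n$. Deleting $\lambda_i$ gives the vector $(\lambda|i)$.
\item $D_X$ is the derivative in the direction $X\in S^n$, and $\mathbf 1=(1,\dots,1)$.
\end{itemize}

\section{Preliminaries}

\subsection{Admissibility}

We recall some standard facts from \cite{garding,cns}. The set $\Gamma_k=\{M\in S^n:\sigma_1(M),\dots,\sigma_k(M)>0\}$ is an open convex cone, and $\sigma_k$ vanishes on its boundary. On $\Gamma_k$ the function $\log\sigma_k$ is concave, $\lambda_k>0$, and
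\[
F(M):=\bigl(\partial\sigma_k/\partial m_{ij}\bigr)>0.
\]
If $k\ge2$, then also $\sigma_1(\lambda|i)>0$ and $|M|\le\sigma_1(M)$. We write $\bar\sigma_k$ for the function equal to $\sigma_k$ on $\Gamma_k$ and to zero elsewhere. It is continuous and nondecreasing on $S^n$.

The polynomial $t\mapsto\sigma_j(M-tI)$ is a nonzero multiple of the $(n-j)$-th derivative of $\det(M-tI)$, so its roots are real. If $\rho_j(M)$ is the least root, then
\begin{equation}\label{eq:rho}
M-tI\in\overline{\Gamma}_j\quad\Longleftrightarrow\quad t\le\rho_j(M).
\end{equation}

For $M\in\Gamma_k$ and $X,Y\in S^n$ put
\[
\ell_M(Y)=D_Y\log\sigma_k(M),\qquad
\langle X,Y\rangle_M=-D_XD_Y\log\sigma_k(M).
\]
Since $\ell_M(Y)$ is homogeneous of degree $-1$ in $M$,
\begin{equation}\label{eq:euler}
\langle Y,M\rangle_M=\ell_M(Y).
\end{equation}
A $C^2$ solution of \eqref{eq:main} is smooth by elliptic regularity. Let $L=F^{ij}(D^2u)\partial_{ij}$ be its linearized operator. Differentiating $\log\sigma_k(D^2u)=0$ in a fixed direction $\zeta$ gives
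\begin{equation}\label{eq:diff}
Lu_\zeta=0,\qquad Lu_{\zeta\zeta}=\langle D^2u_\zeta,D^2u_\zeta\rangle_{D^2u}.
\end{equation}

\subsection{Quotient concavity and the convex case}

The following is G{\aa}rding's quotient concavity for the hyperbolic polynomial $\sigma_k$; see \cite{garding,bgls}. It is usually stated for $Y\in\Gamma_k$, and the form below follows by approximating $Y$ with $Y+\varepsilon I$.

\begin{theorem}\label{thm:garding}
If $Y\ge0$ and $Y\ne0$, then $\sigma_k/D_Y\sigma_k$ is positive and concave on $\Gamma_k$.
\end{theorem}

\begin{theorem}[Zhou--Zhu {\cite[Theorem 1.1]{zz}}]\label{thm:zz}
Let $3\le k\le n-1$. Every convex $C^2$ solution of $\sigma_k(D^2u)=1$ on $\R^n$ is a quadratic polynomial.
\end{theorem}

\subsection{Input from uniformly elliptic theory}

Solutions in the next statement are understood in the viscosity sense, and $\mathcal M^\pm$ are Pucci's operators with fixed ellipticity constants.

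\begin{theorem}\label{thm:elliptic}
\begin{enumerate}
\item \emph{(Weak Harnack inequality \cite[Theorem 4.8]{cc}.)} There are $q,C>0$ such that every continuous $\varphi\ge0$ with $\mathcal M^-(D^2\varphi)\le0$ in $\R^n$ satisfies
\[
\frac1{|B_R|}\int_{B_R}\varphi^{q}\le C\Bigl(\inf_{B_R}\varphi\Bigr)^{q}\qquad\text{for all }R>0.
\]
\item \emph{(Evans--Krylov \cite[Theorem 6.6]{cc}, after scaling.)} If $\mathcal F$ is concave and uniformly elliptic, every entire solution of $\mathcal F(D^2\varphi)=0$ with $|\varphi|\le C(1+|x|^2)$ is a quadratic polynomial.
\item \emph{(Savin \cite[Theorem 1.1]{savin}.)} Let $\mathcal F$ be continuous and nondecreasing on $S^n$ and smooth near $0$, with $\mathcal F(0)=0$ and $D\mathcal F(0)>0$. For every $\varepsilon>0$ there is $c>0$ such that each solution of $\mathcal F(D^2\varphi)=0$ in $B_1$ with $|\varphi|\le c$ satisfies $|D^2\varphi|\le\varepsilon$ in $B_{1/2}$.
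\end{enumerate}
\end{theorem}

\section{Inverse convexity for shifted Hessians}

Throughout this section $2\le k\le n-1$.

\subsection{A shifted inverse-convexity inequality}

\begin{lemma}\label{lem:positive}
If $M\in\Gamma_k$, $Y\ge0$ and $X\in\overline{\Gamma}_k$, then $\langle Y,X\rangle_M\ge0$.
\end{lemma}

\begin{proof}
Assume $Y\neq0$ and let $h=\sigma_k/D_Y\sigma_k$. By Theorem \ref{thm:garding}, $t\mapsto h(M+tX)$ is positive and concave on $[0,\infty)$, hence nondecreasing. Since $\ell_M(Y)=1/h(M)$, we obtain
\[
\langle Y,X\rangle_M=\frac{D_Xh(M)}{h(M)^2}\ge0.\qedhere
\]
\end{proof}

\begin{proposition}[Shifted inverse convexity]\label{prop:shift}
Let $M\in\Gamma_k$ and $\tau\in\R$. Put $N=M+\tau I$ and $Z=M-\tau I$, and assume $N\ge0$. Let $B\in S^n$ vanish on $\ker N$, and let $Y=BN^{-1}B$, where the inverse is taken on the range of $N$. Then
\begin{equation}\label{eq:shift}
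2\ell_M(Y)-\langle B,B\rangle_M\ge\langle Y,Z\rangle_M.
\end{equation}
\end{proposition}

\begin{proof}
Diagonalizing $N^{-1/2}BN^{-1/2}$ on the range of $N$, we find rank-one matrices $P_i\ge0$ and real numbers $b_i$ with
\[
N=\sum_iP_i,\qquad B=\sum_ib_iP_i,\qquad Y=\sum_ib_i^2P_i.
\]
By Lemma \ref{lem:positive},
\[
\langle Y,N\rangle_M-\langle B,B\rangle_M=\frac12\sum_{i,j}(b_i-b_j)^2\langle P_i,P_j\rangle_M\ge0.
\]
Since $N+Z=2M$, \eqref{eq:euler} gives $2\ell_M(Y)=\langle Y,N\rangle_M+\langle Y,Z\rangle_M$, and \eqref{eq:shift} follows.
\end{proof}

When $N>0$, the left side of \eqref{eq:shift} is the second derivative of $A\mapsto\log\sigma_k(A^{-1}-\tau I)$ at $A=N^{-1}$ in the direction $ABA$. For $\tau=0$ one recovers the real analogue of the inverse log-convexity in \cite{clm}.

\subsection{The borderline shift}

We need a shift slightly larger than $-\lambda_n(M)$, for which $Z$ may leave $\overline{\Gamma}_k$. The room comes from a strict form of Lemma \ref{lem:positive}.

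\begin{lemma}\label{lem:strict}
Let $M\in\Gamma_k$, $\kappa=-\lambda_n(M)>0$ and $Z=M-\kappa I\in\overline{\Gamma}_k$. If $Y\ge0$ is nonzero and vanishes on $\ker(M+\kappa I)$, then $\langle Y,Z\rangle_M>0$.
\end{lemma}

\begin{proof}
We may assume that $M$ is diagonal. Then $F(M+tZ)$ is diagonal as well, so
\[
\langle Y,Z\rangle_M=\sum_iY_{ii}\langle e_ie_i^T,Z\rangle_M.
\]
As $Y_{nn}=0$, it suffices to show that $\langle e_ie_i^T,Z\rangle_M>0$ for $i<n$. Suppose that this number is zero, and let $h=\sigma_k/F^{ii}$. The function $h(M+tZ)$ is concave and nondecreasing for $t\ge0$, with zero derivative at $t=0$. Hence it is constant. By homogeneity,
\[
h(M-sI)=(1-s/\kappa)\,h(M),\qquad 0\le s<\kappa.
\]
Put $\nu=(\lambda|i)$ and $g(s)=\sigma_k(\nu-s\mathbf 1)$. This polynomial has degree $k$, and $g'(s)=-(n-k)\sigma_{k-1}(\nu-s\mathbf 1)$. Therefore
\[
h(M-sI)=\lambda_i-s-(n-k)\frac{g(s)}{g'(s)}.
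\]
Thus $g/g'$ is affine, which forces $g(s)=c(s-a)^k$ for some real $a$ and $c$. The derivatives of $g$ of orders $k-1$ and $k-2$ vanish at $a$, so $\sigma_1(\nu-a\mathbf 1)=\sigma_2(\nu-a\mathbf 1)=0$. Hence $\nu=a\mathbf 1$. One entry of $\nu$ is $-\kappa$, so $\sigma_1(\lambda|i)<0$. This is impossible in $\Gamma_k$.
\end{proof}

Let $\mathcal C$ be the set of $M\in\Gamma_k$ with $\sigma_k(M)=1$ and $M+\lambda_n(M)I\in\overline{\Gamma}_k$. It is closed in $S^n$. If $M\in\mathcal C$, $\kappa=-\lambda_n(M)>0$ and $Z=M-\kappa I$, then
\[
1=\sum_{j=0}^k\binom{n-j}{k-j}\kappa^{k-j}\sigma_j(Z)\ge\kappa^k+\kappa^{k-1}|Z|.
\]
Consequently
\begin{equation}\label{eq:bound}
\kappa\le1,\qquad |M|\le\kappa^{1-k}.
\end{equation}

\begin{theorem}\label{thm:borderline}
For every $\kappa_*>0$ there is $\varepsilon\in(0,\kappa_*/2)$ such that
\[
\langle B,B\rangle_M\le2\ell_M\Bigl(B\bigl(M+(\kappa_*+\varepsilon)I\bigr)^{-1}B\Bigr)
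\]
for all $B\in S^n$ and all $M\in\mathcal C$ with $\kappa_*-\varepsilon\le-\lambda_n(M)\le\kappa_*$.
\end{theorem}

\begin{proof}
Suppose that the inequality fails for some $\varepsilon_m\to0$, $M_m$ and $B_m$ with $|B_m|=1$. By \eqref{eq:bound} we may assume that $M_m\to M\in\mathcal C$ and $B_m\to B\ne0$. Then $\lambda_n(M)=-\kappa_*$. For fixed $t>\kappa_*$ and large $m$ we have $\kappa_*+\varepsilon_m\le t$, so in the limit
\[
2\ell_M\bigl(B(M+tI)^{-1}B\bigr)\le\langle B,B\rangle_M.
\]
Let $t\downarrow\kappa_*$ and put $N=M+\kappa_*I$. Since $F(M)>0$, the matrix $B$ must vanish on $\ker N$, and $Y=BN^{-1}B\neq0$ satisfies $2\ell_M(Y)\le\langle B,B\rangle_M$. This contradicts Proposition \ref{prop:shift} and Lemma \ref{lem:strict}.
\end{proof}

\subsection{Least roots of successive derivatives}

The next lemma is close to the submodular root inequalities of Leake and Ryder \cite{lr}. We give a direct proof.

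\begin{lemma}\label{lem:roots}
Let $g$ be a polynomial of degree at least three with only real roots. If $a,b,c$ are the least roots of $g,g',g''$, then $a+c\ge2b$.
\end{lemma}

\begin{proof}
We have $a\le b\le c$, and there is nothing to prove if $a=b$. Otherwise normalize $a=-1$ and $b=0$. The remaining roots $x_i$ of $g$ are positive, and $g'(0)=0$ means $\sum1/x_i=1$. In particular $x_i>1$. Let $0\le t<1$ and $y_i=1/(x_i-t)$. The Cauchy--Schwarz inequality gives $(\sum y_i)^2\le\sum x_iy_i^2$. Hence
\[
\frac{g''(t)}{g(t)}=\Bigl(\sum y_i\Bigr)^2-\sum y_i^2-\frac2{1+t}\sum y_i
\le\sum y_i\Bigl(\frac{x_i-1}{x_i-t}-\frac2{1+t}\Bigr)<0.
\]
Therefore $c\ge1$.
\end{proof}

\section{A subsolution for the Legendre transformed equation}

Throughout this section $k=n-1$, and $C$ denotes constants depending only on $n$.

\subsection{A sum of squares}

Let $\mu_1,\dots,\mu_{n-1}>0>\mu_n$, and let $T$ be a symmetric $3$-tensor on $\R^n$. Assume that $\delta:=-\sum_i\mu_i$ is positive. Define
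\begin{equation}\label{eq:E}
z_c=-\frac1\delta\sum_iT_{iic},\qquad
E=\sum_{i,j,c}\frac{T_{ijc}^2}{\mu_i\mu_j}+\sum_c\Bigl(1+\frac{2\delta}{\mu_c}\Bigr)z_c^2.
\end{equation}

\begin{lemma}\label{lem:sos}
One has $E\ge0$.
\end{lemma}

\begin{proof}
We treat $\delta$ as an extra eigenvalue, which restores the trace-free situation of \cite{lewy,gw}. For fixed $c\in\{1,\dots,n\}$ put $\mu_0=\delta$, $\xi_0=z_c$, and $\xi_i=T_{iic}/\mu_i$ for $1\le i\le n$. Then
\begin{equation}\label{eq:tracefree}
\sum_{i=0}^n\mu_i=0,\qquad\sum_{i=0}^n\mu_i\xi_i=0.
\end{equation}
Grouping the components of $T$ gives
\begin{equation}\label{eq:split}
E=\sum_{c=1}^nQ_c+2\sum_{1\le i<j<l\le n}\frac{\mu_i+\mu_j+\mu_l}{\mu_i\mu_j\mu_l}\,T_{ijl}^2,
\qquad
Q_c=\xi_c^2+\sum_{\substack{0\le i\le n\\ i\ne c}}\Bigl(1+\frac{2\mu_i}{\mu_c}\Bigr)\xi_i^2.
\end{equation}
The coefficients of $T_{ijl}^2$ are positive, because $\mu_i+\mu_j+\mu_n\le-\delta$. It remains to consider $Q_c$. Write $\omega_i=\mu_i/|\mu_c|$ for $0\le i\le n-1$.

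First let $c<n$. Put
\[
J=\{0,\dots,n-1\}\setminus\{c\},\qquad\Omega=\sum_{i\in J}\omega_i,\qquad\bar\xi=\frac1\Omega\sum_{i\in J}\omega_i\xi_i.
\]
By \eqref{eq:tracefree}, $\mu_n/\mu_c=-(1+\Omega)$ and
\begin{equation}\label{eq:mean}
(1+\Omega)\xi_n=\xi_c+\Omega\bar\xi.
\end{equation}
It follows that $\xi_c^2+(1+2\Omega)(\bar\xi^2-\xi_n^2)=(\xi_c-\xi_n-\bar\xi)^2$. Hence
\begin{equation}\label{eq:Qc}
Q_c=(\xi_c-\xi_n-\bar\xi)^2+\Bigl(\sum_{i\in J}\xi_i^2-\bar\xi^2\Bigr)+2\sum_{i\in J}\omega_i(\xi_i-\bar\xi)^2.
\end{equation}
The middle term is nonnegative, since by Jensen's inequality
\begin{equation}\label{eq:jensen}
\sum_{i\in J}\xi_i^2-\bar\xi^2\ge\sum_{i\in J}\Bigl(1-\frac{\omega_i}\Omega\Bigr)\xi_i^2.
\end{equation}

Now let $c=n$, and let the indices run from $0$ to $n-1$. Then $\sum\omega_i=1$ and $\xi_n=\sum\omega_i\xi_i$. Therefore
\begin{equation}\label{eq:Qn}
\begin{aligned}
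Q_n&=\sum_i(1-\omega_i)^2\xi_i^2+2\sum_{i<j}\omega_i\omega_j\xi_i\xi_j\\
&=\sum_{i<j}(\omega_j\xi_i+\omega_i\xi_j)^2+2\sum_i\sigma_2(\omega|i)\,\xi_i^2\ge0.
\end{aligned}
\end{equation}
This proves the lemma.
\end{proof}

The equation supplies a second linear relation, and with it $E$ becomes coercive. Set
\[
G=E+\sum_c\Bigl(1+\frac\delta{|\mu_c|}\Bigr)z_c^2.
\]

\begin{lemma}\label{lem:coercive}
Assume in addition that $\sum_iT_{iic}/\mu_i=z_c$ for every $c$. Then, for all $i,j,c$,
\begin{align}
\frac{\min\{\delta,\,|\mu_i|+|\mu_j|+|\mu_c|\}}{|\mu_i\mu_j\mu_c|}\,T_{ijc}^2&\le CG,\label{eq:co1}\\
\min\Bigl\{1,\frac\delta{|\mu_i|}\Bigr\}^2\,\frac{T_{iic}^2}{\mu_i^2}&\le CG.\label{eq:co2}
\end{align}
\end{lemma}

\begin{proof}
For three distinct indices, \eqref{eq:co1} is immediate from \eqref{eq:split}. For the other components fix $c$, keep the notation of the previous proof, and put $d=\omega_0=\delta/|\mu_c|$. By symmetry, \eqref{eq:co1} reduces to
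\begin{equation}\label{eq:co3}
\min\{d,\,1+|\mu_i/\mu_c|\}\,\xi_i^2\le CG,\qquad1\le i\le n.
\end{equation}
We know that $Q_c+(1+d)\xi_0^2\le G$ and $\xi_1+\dots+\xi_n=\xi_0$.

First let $c<n$, and put $m=\min\{1,d\}$. By \eqref{eq:Qc},
\[
d\bar\xi^2\le2d(\xi_0-\bar\xi)^2+2d\xi_0^2\le2G.
\]
The three terms of \eqref{eq:Qc} now give, in turn,
\[
m(\xi_c-\xi_n)^2\le CG,\qquad m\sum_{i\in J}\xi_i^2\le CG,\qquad\min\{d,\omega_i\}\,\xi_i^2\le CG\quad(i\in J).
\]
Since $\xi_c+\xi_n=\xi_0-\sum_{i\in J\setminus\{0\}}\xi_i$, we obtain $m\xi_i^2\le CG$ for every $i$. Moreover, \eqref{eq:mean} and $\Omega\ge d$ give
\[
d\xi_n^2\le\frac d{1+\Omega}\,\xi_c^2+d\bar\xi^2\le m\xi_c^2+d\bar\xi^2\le CG.
\]
This proves \eqref{eq:co3}. For $i\in\{c,n\}$, \eqref{eq:co2} holds because $\min\{1,\delta/|\mu_i|\}\le m$. For the other $i$ it follows from \eqref{eq:jensen}, because $1-\omega_i/\Omega\ge\delta/(\mu_i+\delta)$.

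Now let $c=n$, so that $d<1$. Choose $b\in\{1,\dots,n-1\}$ with $\omega_b\ge(1-d)/n$. For $1\le i\le n-1$ with $i\ne b$ we have $\sigma_2(\omega|i)\ge d\omega_b$. Thus \eqref{eq:Qn} gives
\[
d(1-d)\xi_i^2\le CG,\qquad d^2\xi_i^2\le2(d\xi_i+\omega_i\xi_0)^2+2\xi_0^2\le2G.
\]
Hence $d\xi_i^2\le CG$ for these $i$. Both $\xi_n+\xi_b$ and $\xi_n-\omega_b\xi_b$ are linear combinations of these $\xi_i$ and of $\xi_0$, with coefficients in $[-1,1]$. Therefore $d\xi_i^2\le CG$ for every $i$, which is \eqref{eq:co3}.

This also gives \eqref{eq:co2} if $d\ge1/2$. If $d<1/2$, then $\omega_b\ge1/(2n)$, and \eqref{eq:co2} follows for $i\in\{b,n\}$ because $\delta/|\mu_i|\le2nd$. For the other $i$, \eqref{eq:Qn} gives $\omega_b^2\xi_i^2\le2Q_n+2\omega_i^2\xi_b^2$, and so
\[
\min\{1,d/\omega_i\}^2\,\xi_i^2\le C(Q_n+d^2\xi_b^2)\le CG.\qedhere
\]
\end{proof}

\subsection{The Hessian determinant}

Let $u$ solve \eqref{eq:main} with $k=n-1$, and put
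\[
\mathcal N=\{\det D^2u<0\},\qquad\delta=-\frac1{\det D^2u}\quad\text{on }\mathcal N.
\]
Since $\lambda_{n-1}>0$, the Hessian is positive semidefinite outside $\mathcal N$ and has exactly one negative eigenvalue in $\mathcal N$. Near a point of $\mathcal N$ we use $p=Du$ as coordinates and define $w(p)=x\cdot p-u$. Then $W:=D^2w=(D^2u)^{-1}$, and the equation becomes
\begin{equation}\label{eq:dual}
\tr W=\det W=-\delta.
\end{equation}
Because $Lu_i=0$, the operator $L$ has no first-order terms in these coordinates. Suppose that $W=\operatorname{diag}(\mu_i)$ at the given point, with $\mu_i=1/\lambda_i$. Then $F^{ii}=\mu_i(\mu_i+\delta)/\delta$, and hence
\[
\cL:=\delta L=\sum_ca_c\,\partial_{p_c}^2,\qquad a_c=1+\frac\delta{\mu_c}>0.
\]
For the rest of this section, derivatives are taken in $p$, and $|\zeta|_a^2=\sum_ca_c\zeta_c^2$.

Let $T=D^3w$. Differentiating \eqref{eq:dual} gives
\[
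(\log\delta)_c=-\frac1\delta\sum_iT_{iic}=\sum_i\frac{T_{iic}}{\mu_i}.
\]
So the vector $z$ in \eqref{eq:E} is $D\log\delta$, and Lemmas \ref{lem:sos} and \ref{lem:coercive} apply.

\begin{proposition}\label{prop:det}
In $\mathcal N$,
\begin{equation}\label{eq:logdelta}
\cL\log\delta=-E+|z|_a^2.
\end{equation}
In particular, $L(\det D^2u)=-E/\delta^2\le0$ in $\mathcal N$.
\end{proposition}

\begin{proof}
Differentiating $\log(-\det W)=\log(-\tr W)$ twice in $p_c$ gives
\begin{equation}\label{eq:wcc}
\cL w_{cc}=\delta\Bigl(\sum_{i,j}\frac{T_{ijc}^2}{\mu_i\mu_j}-z_c^2\Bigr).
\end{equation}
Since $\delta=-\sum_cw_{cc}$, we get
\[
\cL\log\delta=-\sum_{i,j,c}\frac{T_{ijc}^2}{\mu_i\mu_j}+\sum_c(1-a_c)z_c^2,
\]
which is \eqref{eq:logdelta}. It follows that $\cL(1/\delta)=E/\delta$.
\end{proof}

\subsection{Penalizing large Hessians}

The Hessian need not be bounded where $1/\delta$ is large. We correct this with the function
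\[
V=\log\det\Bigl(I+\frac\delta{2n}D^2u\Bigr).
\]
It is smooth in $\mathcal N$, because $\delta|\lambda_n|=\delta/|\mu_n|<1$. Since $\lambda_1\ge\Delta u/n$,
\begin{equation}\label{eq:Vlower}
e^V\ge\frac12\Bigl(1+\frac{\delta\lambda_1}{2n}\Bigr)\ge\frac{\delta\,\Delta u}{4n^2}.
\end{equation}

\begin{lemma}\label{lem:V}
In $\mathcal N$ one has $|DV|_a^2\le CG$ and $\cL V\le CG$.
\end{lemma}

\begin{proof}
Put $\eta=\delta/(2n)$. Then $V=\Phi(p,\log\eta)$, where
\[
\Phi(p,t)=\log\bigl|\det(W(p)+e^tI)\bigr|-\log\delta(p).
\]
At the given point set $\hat\mu_i=\mu_i+\eta$, $r_i=\mu_i/\hat\mu_i$ and $s_i=1-r_i=\eta/\hat\mu_i$. Using $|\mu_n|>\delta$, we find
\begin{equation}\label{eq:rs}
0<r_i\le2,\qquad\delta r_i\le2n\min\{\delta,|\mu_i|\},\qquad|s_i|\le\min\{1,\delta/|\mu_i|\}.
\end{equation}
With $\xi_i=T_{iic}/\mu_i$, direct differentiation gives
\[
\Phi_t=\sum_is_i,\qquad\Phi_{tt}=\sum_ir_is_i,\qquad
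\Phi_c=-\sum_is_i\xi_i=\sum_ir_i\xi_i-z_c,\qquad\Phi_{ct}=-\sum_ir_is_i\xi_i.
\]
By \eqref{eq:rs} and Lemma \ref{lem:coercive},
\[
s_i^2\xi_i^2\le CG,\qquad\frac\delta{|\mu_c|}\,r_i^2\xi_i^2\le CG.
\]
We use the first expression for $\Phi_c$ to bound $\Phi_c^2$, and the second to bound $\delta\Phi_c^2/|\mu_c|$. This gives
\begin{equation}\label{eq:Phi1}
a_c\bigl(\Phi_c^2+\Phi_{ct}^2\bigr)\le CG,\qquad|\Phi_t|+|\Phi_{tt}|\le C.
\end{equation}
As $V_c=\Phi_c+\Phi_tz_c$, the gradient estimate follows.

Next keep $t$ fixed. By \eqref{eq:wcc},
\begin{align*}
\sum_ca_c\Phi_{cc}+\cL\log\delta
&=\sum_c\frac{\cL w_{cc}}{\hat\mu_c}-\sum_{i,j,c}a_c\frac{T_{ijc}^2}{\hat\mu_i\hat\mu_j}\\
&=-\sum_{i,j,c}\frac{T_{ijc}^2}{\hat\mu_i\hat\mu_j}-\sum_c\frac{\delta z_c^2}{\hat\mu_c}
+\sum_{i,j,c}\frac{\delta(r_c-r_ir_j)}{\mu_i\mu_j\mu_c}\,T_{ijc}^2.
\end{align*}
The numbers $\hat\mu_i$ have the same signs as the $\mu_i$, and their sum is $-\delta/2$. Lemma \ref{lem:sos}, applied to $\hat\mu$ and $T$, bounds the first term on the last line by
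\[
4\sum_c\Bigl(1+\frac\delta{\hat\mu_c}\Bigr)z_c^2\le4G.
\]
The second term is at most $2z_n^2$. The third is at most $CG$ by \eqref{eq:rs} and \eqref{eq:co1}. Also $|\cL\log\delta|\le G$ by \eqref{eq:logdelta}. Hence $\sum_ca_c\Phi_{cc}\le CG$. Finally,
\[
\cL V=\sum_ca_c\bigl(\Phi_{cc}+2\Phi_{ct}z_c+\Phi_{tt}z_c^2\bigr)+\Phi_t\,\cL\log\delta\le CG
\]
by \eqref{eq:Phi1}.
\end{proof}

\begin{theorem}\label{thm:subsolution}
For every $\delta_1>0$ there is $\varepsilon=\varepsilon(n,\delta_1)\in(0,1)$ with the following property. If $\phi\in C^2(\R)$ satisfies $0\le\phi'\le\varepsilon$ and $0\le\phi''\le\varepsilon$, then
\[
\Theta=\delta^{-2}e^{-\phi(V)}
\]
satisfies $L\Theta\ge0$ in $\mathcal N\cap\{\delta<\delta_1\}$.
\end{theorem}

\begin{proof}
We first bound $a_n$ from below. With $d=\delta/|\mu_n|$, equation \eqref{eq:dual} gives
\[
a_n=1-d=\frac{\mu_1+\dots+\mu_{n-1}}{|\mu_n|},\qquad\mu_1\cdots\mu_{n-1}=d.
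\]
If $d\ge1/2$, then $|\mu_n|\le2\delta_1$ and some $\mu_i$ is at least $1/2$. In all cases, therefore, $a_n\ge\min\{1/2,1/(4\delta_1)\}$. Consequently
\[
G\le C_1\bigl(E+|z|_a^2\bigr),\qquad C_1=C_1(\delta_1).
\]
Now use \eqref{eq:logdelta}, Lemma \ref{lem:V} and the inequality $|2z+\zeta|_a^2\ge3|z|_a^2-3|\zeta|_a^2$. They give
\begin{align*}
\frac{\cL\Theta}\Theta&=2E-2|z|_a^2-\phi'\cL V-\phi''|DV|_a^2+|2z+\phi'DV|_a^2\\
&\ge2E+|z|_a^2-C\varepsilon G.
\end{align*}
This is nonnegative once $CC_1\varepsilon\le1$.
\end{proof}

\section{A rigidity criterion}

The combination of the Legendre--Lewy transform with the weak Harnack inequality is taken from Shankar and Yuan \cite{sy}. For $k\ge3$ the transformed equation is not uniformly elliptic. The point of the next proposition is that uniform ellipticity is needed only where one subsolution is positive.

\begin{proposition}\label{prop:criterion}
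Let $u$ be a smooth solution of \eqref{eq:main} with $D^2u\ge-K_0I$ for some $K_0\ge0$. Let $\psi\ge0$ be bounded and continuous on $\R^n$, and not identically zero. Assume that on $\{\psi>0\}$ the Hessian $D^2u$ is bounded and $L\psi\ge0$ in the viscosity sense. Then $u$ is a quadratic polynomial.
\end{proposition}

\begin{proof}
We may assume $u(0)=0$ and $Du(0)=0$. Put $v=u+(K_0+1)|x|^2/2$. Then $D^2v\ge I$, the map $y=Dv(x)$ is a diffeomorphism of $\R^n$, and the Legendre transform $v^*$ satisfies $0<D^2v^*\le I$. The proof has four steps.

First, the zero set of $\psi$ is negligible at infinity. By \eqref{eq:diff} we have $Ly_i=0$, so
\[
L=\tr\bigl(D^2v\,F(D^2u)\,D^2v\,D_y^2\bigr).
\]
On $\{\psi>0\}$ the matrix $D^2u$ stays in a compact subset of $\Gamma_k$, so this operator is uniformly elliptic there. At a zero of $\psi$, a test function touching $\psi$ from above has a local minimum. Hence $\mathcal M^+(D_y^2\psi)\ge0$ in all of $\R^n$. Apply Theorem \ref{thm:elliptic}(1) to $\sup\psi-\psi$, whose infimum is zero. It gives
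\begin{equation}\label{eq:density}
\lim_{R\to\infty}\frac{|\{y\in B_R:\psi=0\}|}{|B_R|}=0.
\end{equation}

Second, we blow down. For some sequence $R_m\to\infty$, the functions $v_m^*(y)=R_m^{-2}v^*(R_my)$ converge in $C^1_{\mathrm{loc}}$ to a function $g$, and their Hessians converge weakly-$*$. On $\{\psi>0\}$ we have $D^2v^*\ge c_0I$ for some $c_0>0$. By \eqref{eq:density},
\[
c_0I\le D^2g\le I\quad\text{a.e.}
\]
Fix $r>0$ and let $|x|\le r$. For large $m$, the concave function $x\cdot y-v_m^*(y)$ vanishes at $y=0$ and is negative on $|y|=4r/c_0$. Its maximum is thus attained in a fixed ball, and so the Legendre transforms of $v_m^*$ converge locally uniformly to $g^*$. Equivalently,
\[
u_m(x):=R_m^{-2}u(R_mx)\longrightarrow U(x):=g^*(x)-\frac{K_0+1}2|x|^2
\]
locally uniformly. The function $U$ has bounded Hessian.

Third, $U$ is quadratic. By stability, $U$ is a viscosity solution of $\bar\sigma_k(D^2U)=1$. Hence $D^2U$ lies almost everywhere in a compact set $\mathcal K\subset\Gamma_k\cap\{\sigma_k=1\}$. The operator
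\[
\mathcal F(M)=\min_{X\in\mathcal K}\tr\bigl(F(X)(M-X)\bigr)
\]
is concave and uniformly elliptic. It vanishes on $\mathcal K$, by the concavity of $\log\sigma_k$. So $\mathcal F(D^2U)=0$ almost everywhere, and hence in the viscosity sense, because $U\in C^{1,1}$. By Theorem \ref{thm:elliptic}(2), $D^2U$ is a constant matrix $M_0\in\mathcal K$.

Fourth, apply Theorem \ref{thm:elliptic}(3) to $u_m-U$ and the operator $X\mapsto\bar\sigma_k(M_0+X)-1$. We obtain
\[
\sup_{B_{R_m/2}}|D^2u-M_0|=\sup_{B_{1/2}}|D^2u_m-M_0|\longrightarrow0.
\]
Thus $D^2u\equiv M_0$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{The shifted cone condition}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $M=D^2u$, $\kappa=-\lambda_n(M)$ and $\kappa_*=\sup\kappa$. If $\kappa_*\le0$, then $u$ is convex and Theorem \ref{thm:zz} applies. Assume $\kappa_*>0$. Since $M\in\mathcal C$, \eqref{eq:bound} gives $\kappa_*\le1$. Take $\varepsilon$ from Theorem \ref{thm:borderline}, and put
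\[
A=\bigl(M+(\kappa_*+\varepsilon)I\bigr)^{-1}>0.
\]
Fix a unit vector $e$. At a given point let $\zeta=Ae$ and $B=\sum_l\zeta_lD^2u_l$. By the symmetry of third derivatives, $(\partial_iM)\zeta=Be_i$. Differentiating the inverse twice and using \eqref{eq:diff}, we get
\begin{align*}
L(e^TAe)&=2F^{ij}\zeta^T(\partial_iM)A(\partial_jM)\zeta-\zeta^T(LM)\zeta\\
&=2\ell_M(BAB)-\langle B,B\rangle_M.
\end{align*}
By Theorem \ref{thm:borderline}, this is nonnegative on $\{\kappa>\kappa_*-\varepsilon\}$. Therefore
\[
\max_{|e|=1}e^TAe=\frac1{\kappa_*+\varepsilon-\kappa}
\]
is a viscosity subsolution of $L$ on that set. The function
\[
\psi=\Bigl(\frac1{\kappa_*+\varepsilon-\kappa}-\frac1{2\varepsilon}\Bigr)_+
\]
is bounded and continuous, and it is positive exactly on the nonempty set $\{\kappa>\kappa_*-\varepsilon\}$. On this set $|D^2u|\le(\kappa_*/2)^{1-k}$ by \eqref{eq:bound}. Proposition \ref{prop:criterion} shows that $u$ is quadratic.
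\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:A}]
Let $M\in\overline{\Gamma}_j$ and write $\rho_i=\rho_i(M)$, so that $\rho_n=\lambda_n(M)$ and $\rho_j\ge0$. By Lemma \ref{lem:roots}, the sequence $\rho_1,\dots,\rho_n$ is convex. It is also nonincreasing. Since $k\le2j-n$,
\[
\rho_k\ge\rho_{2j-n}\ge2\rho_j-\rho_n\ge-\lambda_n(M).
\]
By \eqref{eq:rho}, $M+\lambda_n(M)I\in\overline{\Gamma}_k$. So Theorem \ref{thm:A} applies.
\end{proof}

\subsection{The determinant condition}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\beta(n)=\varepsilon(n,1)/8$, with $\varepsilon$ as in Theorem \ref{thm:subsolution}. If $\mathcal N$ is empty, then $u$ is convex and Theorem \ref{thm:zz} applies. Otherwise we choose a point $x_0\in\mathcal N$ and numbers $\delta_1$, $\gamma$ as follows.
\begin{itemize}
\item If $\delta(x_0)<1$ for some $x_0\in\mathcal N$, take $\delta_1=1$ and $\gamma=\beta(n)$.
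\item If $\delta\ge1$ on $\mathcal N$, take any $x_0\in\mathcal N$, any $\delta_1>\delta(x_0)$, and $\gamma=0$.
\end{itemize}
Put $\varepsilon=\varepsilon(n,\delta_1)$, and assume as we may that $K\ge1$. In both cases $\delta(x_0)<\delta_1$, $\gamma\le\varepsilon/8$, and
\begin{equation}\label{eq:final}
\frac1\delta\le K(\Delta u)^\gamma\qquad\text{in }\mathcal N.
\end{equation}
Maclaurin's inequality gives $\Delta u\ge1$. In $\mathcal N$ we have $\lambda_{n-1}>|\lambda_n|$, and hence
\[
|\lambda_n|^{n-1}\le\frac1{\delta\lambda_1}\le nK(\Delta u)^{\gamma-1}\le nK.
\]
So $D^2u$ is bounded below on $\R^n$.

Choose $\phi\in C^2(\R)$ with $0\le\phi'\le\varepsilon$ and $0\le\phi''\le\varepsilon$, such that $\phi=0$ on $(-\infty,V(x_0)]$ and $\phi'=\varepsilon$ near $+\infty$. Then $\phi(t)\ge\varepsilon t-C_2$ for some constant $C_2$. By \eqref{eq:Vlower} and \eqref{eq:final}, the function $\Theta=\delta^{-2}e^{-\phi(V)}$ satisfies
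\begin{equation}\label{eq:decay}
\Theta\le C_3\,\delta^{-2-\varepsilon}(\Delta u)^{-\varepsilon}\le C_4(\Delta u)^{3\gamma-\varepsilon}\le C_4(\Delta u)^{-\varepsilon/2}\qquad\text{in }\mathcal N,
\end{equation}
with $C_3$ and $C_4$ independent of $x$.

Define $\psi=(\Theta-\delta_1^{-2})_+$ in $\mathcal N$ and $\psi=0$ elsewhere. Since $\Theta\le\delta^{-2}=(\det D^2u)^2$, the function $\psi$ vanishes near $\partial\mathcal N$, and
\[
\{\psi>0\}\subset\mathcal N\cap\{\delta<\delta_1\}.
\]
Thus $\psi$ is continuous, and $L\psi\ge0$ on $\{\psi>0\}$ by Theorem \ref{thm:subsolution}. By \eqref{eq:decay}, $\psi$ is bounded and $|D^2u|\le\Delta u$ is bounded on $\{\psi>0\}$. Finally,
\[
\psi(x_0)=\delta(x_0)^{-2}-\delta_1^{-2}>0.
\]
Proposition \ref{prop:criterion} shows that $u$ is quadratic.
\end{proof}

\begin{remark}
Admissibility cannot be omitted from Theorem \ref{thm:B}. For every smooth $g$, the function
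\[
u=g(x_1)+2^{-2/3}\Bigl(\tfrac12x_2^2-x_3^2-x_4^2\Bigr)
\]
satisfies $\sigma_3(D^2u)=1$ and $\det D^2u=g''(x_1)$ in $\R^4$.
\end{remark}

\end{document}
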